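\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Unseparated pairs and fixed points: removing one card}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a uniform random permutation of $\{1,\ldots,n\}$.
A theorem of Pitman, published with three proofs by Diaconis, Evans and
Graham, says that $\{k<n : \Pi(k+1)=\Pi(k)+1\}$ and $\{k<n : \Pi(k)=k\}$
are equal in distribution. We prove this by a direct induction: removing
one card from a deck deals with every nonempty value of the two sets, and
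the empty value is then forced. The same recursion gives the exact
distribution of the cardinality, for ordinary and for circular decks.
We also give a short, self-contained proof of those authors' Poisson
approximation for the fixed points of a random commutator, with an
explicit error bound.
\end{abstract}

\maketitle

\section{Introduction}

A shuffled deck can betray its original order in two obvious ways.
A card may still lie directly on the card that was beneath it, or it may
still occupy its old position. Label the cards by
$[n]:=\{1,\ldots,n\}$, and identify a deck with the permutation
$\pi\in\mathfrak{S}_n$ for which $\pi(k)$ is the position of card $k$,
counted from the top. The two kinds of evidence are recorded by
\[
\begin{split}
S(\pi)&:=\{k\in[n-1] : \pi(k+1)=\pi(k)+1\},\\
T(\pi)&:=\{k\in[n-1] : \pi(k)=k\}.
\end{split}
\]
When $k\in S(\pi)$, the cards $k$ and $k+1$ form an {\em unseparated
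pair}, or {\em succession}. For instance, the deck that reads
$6,2,3,1,4,5$ from the top has $S=\{2,4\}$ and $T=\{2,3\}$.

Let $\Pi_n$ be uniform on $\mathfrak{S}_n$, and put
$\mathbf{S}_n:=S(\Pi_n)$ and $\mathbf{T}_n:=T(\Pi_n)$.
Decks without successions were counted by Whitworth \cite{Whi01};
see \cite{Ros68, Tan76} for later enumerations. The following result
is the main theorem of Diaconis, Evans and Graham
\cite[Theorem 1.1]{DEG14}, who attribute it to Jim Pitman.

\begin{theorem}
\label{T:main}
Let $n\ge1$. Then $\PP\{\mathbf{S}_n=A\}=\PP\{\mathbf{T}_n=A\}$ for every
$A\subseteq[n-1]$. For $0\le m\le n-1$, each of the two random sets has
exactly $m$ elements with probability
\begin{equation}
\label{E:formula}
\frac{n-m}{n}\,\frac1{m!}\sum_{j=0}^{n-m}\frac{(-1)^j}{j!}
+\frac{m+1}{n}\,\frac1{(m+1)!}\sum_{j=0}^{n-m-1}\frac{(-1)^j}{j!}.
\end{equation}
\end{theorem}

There are three proofs in \cite{DEG14}. The first, which is close to
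Pitman's, counts the decks with $S(\pi)\supseteq A$ by arranging blocks
of cards and then applies inclusion-exclusion. The second establishes
exchangeability and compares an insertion chain with the Chinese
restaurant process. The third uses the {\em transformation fondamentale}
of \cite{FS70}, as Chen \cite{Che96} had done for $A=\emptyset$.
All three obtain \eqref{E:formula} from de Montmort's formula for
derangements. The theorem has since been extended to complex reflection
groups \cite{BM18}, and refined by means of grammatical labelings
\cite{CF24, MQYY24} and further bijections \cite{DJ24, Sha24}.

The proof below rests on the observation that the case $A=\emptyset$
needs no argument of its own. If $A$ is nonempty, then it names a card
that can be removed, and induction applies. Two probability
distributions that agree at all points but one also agree at that point.

\begin{remark}
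The simplest earlier proof that we know is the enumerative one. Of its
block count we use only the case of a single pair, and we replace
inclusion-exclusion by the fact that there are $n!$ decks on both sides.
The equality in distribution is thus proved without evaluating any
probability. Signs appear only in the last step of the derivation of
\eqref{E:formula}, for which de Montmort's formula is not needed.
Unlike the third proof in \cite{DEG14}, ours does not exhibit a bijection
of $\mathfrak{S}_n$ that carries $S$ to $T$.
\end{remark}

\begin{remark}
The ingredients are old. Merging an unseparated pair into one card is a
classical device for counting successions, and the inverse operation is
used in \cite[Section 5]{DEG14} to explain an identity for circular
decks. Recovering one unknown count from a known total is equally
familiar; it is the triangularity that underlies M\"obius inversion.
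What we have not seen noted is that these two steps alone prove the
equality in distribution.
\end{remark}

Section~\ref{S:inductive} contains the whole proof of
Theorem~\ref{T:main}. The remaining sections are supplements in which
the same plan, a recursion together with a known total, is applied to
two other results of \cite{DEG14}. Section~\ref{S:circular} treats
circular decks. Section~\ref{S:commutator} treats commutators, for which
the recursion holds only approximately.

\section{An inductive proof}
\label{S:inductive}

For $A\subseteq[n-1]$, let $s_n(A)$ and $t_n(A)$ be the numbers of decks
of $n$ cards with $S(\pi)=A$ and with $T(\pi)=A$, respectively.
We show that $s_n=t_n$ by induction on $n$, the case $n=1$ being trivial.

Suppose that $A$ is nonempty, and let $k$ be its largest element.
Given a deck $\pi$, form a deck $\pi'$ of $n-1$ cards by removing card
$k$ and relabeling each remaining card $j$ as $j'$, where $j'=j$ for
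$j<k$ and $j'=j-1$ for $j>k$. Below, $j$ ranges over
$[n-1]\setminus\{k\}$, so that $j'$ ranges over $[n-2]$.
\begin{itemize}
\item
Each $\pi'$ comes from exactly one $\pi$ with $k\in S(\pi)$, since card
$k$ must go back directly on top of card $k+1$. For this $\pi$ the
removal just merges the adjacent cards $k$ and $k+1$ into one card
labeled $k$. Hence $j\in S(\pi)$ if and only if $j'\in S(\pi')$.
\item
Each $\pi'$ comes from exactly one $\pi$ with $k\in T(\pi)$, since card
$k$ must go back in position $k$. For this $\pi$ the removal renumbers
the positions by the same rule as the labels. Hence $j\in T(\pi)$ if and
only if $j'\in T(\pi')$.
\end{itemize}
The relabeling leaves $A\setminus\{k\}$ unchanged, so these two facts
and the induction hypothesis give
\begin{equation}
\label{E:recursion}
s_n(A)=s_{n-1}(A\setminus\{k\})=t_{n-1}(A\setminus\{k\})=t_n(A).
\end{equation}
Thus $s_n$ and $t_n$ agree on all nonempty sets. Both sum to $n!$, so
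they agree on the empty set too. This proves the first assertion of
Theorem~\ref{T:main}.

For the second, put $c_i:=s_{i+1}(\emptyset)/i!$. Iterating
\eqref{E:recursion} gives $s_n(A)=s_{n-\#A}(\emptyset)$, and so
\[
\PP\{\#\mathbf{S}_n=m\}
=\binom{n-1}{m}\frac{s_{n-m}(\emptyset)}{n!}
=\frac{c_{n-1-m}}{n\,m!}.
\]
These probabilities sum to $1$ for every $n$, which says that
$e^x\sum_{i\ge0}c_ix^i=\sum_{i\ge0}(i+1)x^i$ as formal power series.
Multiplying by $e^{-x}$ and reading off the coefficient of $x^{n-1-m}$,
we get
\[
\PP\{\#\mathbf{S}_n=m\}
=\frac1{n\,m!}\sum_{j=0}^{n-m}\frac{(-1)^j}{j!}\,(n-m-j).
\]
The parts $n-m$ and $-j$ of the last factor contribute the two terms of
\eqref{E:formula}. \qed

\begin{example}
Take $n=6$ and $A=\{2,3\}$, so that $k=3$, and list decks from the top.
The deck $6,5,2,\underline{3},4,1$ has $S=\{2,3\}$ and becomes
$5,4,2,3,1$, which has $S=\{2\}$. The deck $6,2,\underline{3},1,4,5$ has
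$T=\{2,3\}$ and becomes $5,2,1,3,4$, which has $T=\{2\}$.
\end{example}

\begin{remark}
The identity $s_n(A)=s_{n-\#A}(\emptyset)$ also accounts for the
exchangeability of $\mathbf{S}_n$: each unseparated pair shortens the
deck by one card, whatever its labels are.
\end{remark}

\section{Circular permutations}
\label{S:circular}

Now deal the cards around a circle, and let $\mathbf{U}_n$ be the set of
$k\in[n]$ with $\Pi_n(k+1)=\Pi_n(k)+1$, both additions being modulo $n$.
The next result is \cite[Proposition 5.1]{DEG14}.

\begin{proposition}
The probability $\PP\{\mathbf{U}_n=A\}$ depends only on $n$ and $\#A$.
For $0\le m\le n$,
\[
\PP\{\#\mathbf{U}_n=m\}
=\frac{n}{m!}\left(\frac{(-1)^{n-m}}{(n-m)!}
+\sum_{j=0}^{n-m-1}\frac{(-1)^j}{j!\,(n-m-j)}\right).
\]
\end{proposition}

\begin{proof}
Up to rotation there are $(n-1)!$ equally likely circular decks. Let
$u_n(A)$ be the number that give $\mathbf{U}_n=A$, and set
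$u_0(\emptyset):=1$. Removing card $k=\max A$ as in
Section~\ref{S:inductive} shows that $u_n(A)=u_{n-1}(A\setminus\{k\})$
for nonempty $A$; when $n=1$ this holds by our convention. Hence
$u_n(A)=u_{n-\#A}(\emptyset)$. With $d_i:=u_i(\emptyset)/i!$, it follows
that $\PP\{\#\mathbf{U}_n=m\}=n\,d_{n-m}/m!$. These probabilities sum to
$1$, so $e^x\sum_{i\ge0}d_ix^i=1+\sum_{n\ge1}x^n/n$. Multiplying by
$e^{-x}$ gives the formula.
\end{proof}

\section{Random commutators}
\label{S:commutator}

Fix $\eta\in\mathfrak{S}_n$ and abbreviate $\Pi_n$ to $\Pi$. The fixed
points of the commutator $\eta^{-1}\pi^{-1}\eta\pi$ form the set
\[
M(\pi):=\{i\in[n] : \pi(\eta(i))=\eta(\pi(i))\}.
\]
When $\eta$ is the cycle $(1,2,\ldots,n)$ we have $M(\Pi)=\mathbf{U}_n$.
In \cite[Theorem 6.1]{DEG14}, the exchangeable pair method of
\cite{CDM05} is used to show that $W:=\#M(\Pi)$ is within $K/n$ in total
variation of the Poisson distribution $\mathbb{Q}$ with mean $1$. Here
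$K$ is an unspecified constant depending on bounds $a$ and $b$ for the
numbers of fixed points and $2$-cycles of $\eta$. Fulman \cite{Ful24}
studies $W$ through representation theory, and Kammoun and Ma\"ida
\cite{KM20} prove Poisson limit theorems for more general products of
conjugation invariant permutations. The following bound contains the
result of \cite{DEG14}, with $K=60+10a^2+16b^2$.

\begin{theorem}
\label{T:commutator}
If $\eta$ has $f$ fixed points and $t$ cycles of length $2$, then
\[
d_{\mathrm{TV}}(\PP\{W\in\cdot\},\mathbb{Q})
\le\frac{60+10f^2}{n}+\frac{16t^2}{n^2}.
\]
\end{theorem}

Our argument is an instance of the size-bias coupling approach to the
Chen--Stein method \cite{BHJ92}. We adapt its standard treatment of the
matching problem, in which a match is forced by a transposition. All we
need from the general theory is the following crude form of its basic
estimate, which we prove directly.

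\begin{lemma}
\label{L:stability}
If $p=(p_m)_{m\ge0}$ is a probability distribution and
$\varepsilon:=\sum_{m\ge1}|mp_m-p_{m-1}|$, then
$d_{\mathrm{TV}}(p,\mathbb{Q})\le2\varepsilon$.
\end{lemma}

\begin{proof}
Put $r_m:=p_m-p_0/m!$ and $R:=\sum_m|r_m|<\infty$. Since $r_0=0$ and
$mr_m=r_{m-1}+(mp_m-p_{m-1})$ for $m\ge1$, we have
$R\le R/2+\varepsilon$. Since the $p_m$ sum to $1$, we have
$|1-ep_0|=|\sum_mr_m|\le R$. Therefore
\[
2\,d_{\mathrm{TV}}(p,\mathbb{Q})
=\sum_{m\ge0}\left|p_m-\frac{e^{-1}}{m!}\right|
\le R+|ep_0-1|\le2R\le4\varepsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:commutator}]
We may assume that $n>60+10f^2$, as otherwise the bound is at least $1$.
Write $p_m:=\PP\{W=m\}$. The probability that $i\in M(\Pi)$ is $f/n$ if
$\eta(i)=i$ and $(n-f)/(n(n-1))$ if not. So
\begin{equation}
\label{E:mean}
\lambda:=\EE[W]=\frac{f^2}{n}+\frac{(n-f)^2}{n(n-1)}
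\le1+\frac1{n-1}+\frac{f^2}{n}<1.12.
\end{equation}

Choose $I$ uniformly from $[n]$, independently of $\Pi$, and set
\[
X:=\Pi^{-1}\eta\Pi(I),\qquad Y:=\eta(I),\qquad G:=\{X\ne I,\ Y\ne I\}.
\]
The event $G$ says that $\eta$ fixes neither $\Pi(I)$ nor $I$, so
$\PP(G^c)\le2f/n$. Let $\Pi^*$ be $\Pi$ with its values at $X$ and $Y$
exchanged (no change if $X=Y$), and put $W^*:=\#M(\Pi^*)$. On $G$ we have
$\Pi^*(I)=\Pi(I)$ and $\Pi^*(\eta(I))=\eta(\Pi(I))$, so that
$I\in M(\Pi^*)$.

The map $(I,\Pi)\mapsto(I,\Pi^*,X)$ is a bijection from the outcomes in
$G$ to the triples $(i,\sigma,x)$ with $i\in M(\sigma)$, $\eta(i)\ne i$
and $x\ne i$. Indeed, its inverse exchanges the values of $\sigma$ at
$x$ and $\eta(i)$. Consequently, given $G$, $I$ and $\Pi^*$, the point
$X$ is uniform on $[n]\setminus\{I\}$, and
\begin{equation}
\label{E:bias}
\PP(G\cap\{I=i,\ \Pi^*=\sigma\})=
\begin{cases}
\frac{n-1}{n}\,\PP\{\Pi=\sigma\},
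  &\text{if $i\in M(\sigma)$ and $\eta(i)\ne i$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

Let $H:=G\cap\{W^*=W+1\}$ and $\delta:=\PP(H^c)$. For $m\ge1$, the number
$h_m:=\PP(H\cap\{W^*=m\})$ is at most $p_{m-1}$ by definition and at most
$mp_m$ by \eqref{E:bias}. These numbers sum to $1-\delta$, so the
quantity in Lemma~\ref{L:stability} satisfies
\begin{equation}
\label{E:epsilon}
\varepsilon\le\sum_{m\ge1}\bigl((mp_m-h_m)+(p_{m-1}-h_m)\bigr)
=\lambda-1+2\delta.
\end{equation}

We now bound $\delta$. Whether $j\in M(\pi)$ depends only on $\pi(j)$ and
$\pi(\eta(j))$. Hence $M(\Pi)$ and $M(\Pi^*)$ agree outside
$\{I,Y,X,\eta^{-1}(X)\}$. In particular $W^*\le W+4$, and on $G$ we have
$W^*=W+1$ unless one of the following happens.
\begin{itemize}
\item
One of $I,Y,X,\eta^{-1}(X)$ is in $M(\Pi)$. Given $\Pi$, each of these
points is uniform on $[n]$, so this has probability at most $4\lambda/n$.
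\item
The event $G$ occurs and $X$ or $\eta^{-1}(X)$ is in
$M(\Pi^*)\setminus\{I\}$. By the conditional uniformity of $X$, this has
probability at most $2\,\EE[W^*-1;\,G]/(n-1)\le2(\lambda+3)/(n-1)$.
\item
The event $G$ occurs and $Y\in M(\Pi^*)$. By \eqref{E:bias}, this has
probability
\[
\frac{n-1}{n}\sum_{i:\,\eta(i)\ne i}\PP\{i,\eta(i)\in M(\Pi)\}
\le\frac1{n-2}+\frac{4t^2}{n^2}.
\]
To see the inequality, note that on the event in the sum $\Pi(i)$
determines $\Pi(\eta(i))$ and $\Pi(\eta^2(i))$. If $i$ is in a cycle of
$\eta$ of length at least $3$, the summand is therefore at most
$1/((n-1)(n-2))$. If $i$ is one of the $2t$ points in $2$-cycles, then
$\Pi(i)$ must be one as well, and the summand is at most $2t/(n(n-1))$.
\end{itemize}
Adding these bounds to $\PP(G^c)$, and using $n\ge61$ and
$\lambda<1.12$, we find that $\delta\le(2f+14)/n+4t^2/n^2$.
Lemma~\ref{L:stability}, \eqref{E:epsilon} and \eqref{E:mean} now give
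\[
d_{\mathrm{TV}}(p,\mathbb{Q})\le2(\lambda-1)+4\delta
\le\frac{4+2f^2}{n}+\frac{8f+56}{n}+\frac{16t^2}{n^2},
\]
and the theorem follows because $f\le f^2$.
\end{proof}

\end{document}
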